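\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newcommand{\tpoint}[1]{\vspace{2mm}\par\noindent\refstepcounter{equation}{\theequation.} {\bf #1. ---} }
\newcommand{\epoint}[1]{\vspace{2mm}\par\noindent\refstepcounter{equation}{\theequation.} {\em #1.} }
\newcommand{\bpoint}[1]{\vspace{2mm}\par\noindent\refstepcounter{equation}{\theequation.} {\bf #1.} }
\newcommand{\bpf}{\vspace{2mm}\par\noindent{\em Proof. }}
\newcommand{\epf}{\qed\vspace{8pt}}
\newcommand{\cm}{\mathscr{M}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\oh}{\mathscr{O}}
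\newcommand{\proj}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}

\title[Chow rings of moduli of pointed curves of genus 6 through 9]{The Chow rings of the moduli spaces of pointed curves of genus $6$ through $9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $6\le g\le 9$, we prove that the rational Chow ring of $\cm_{g,n}$ is tautological if and only if $2g+n\le 23$. Thus the theorem of Penev and Vakil on $\cm_6$ survives the addition of eleven marked points, and no more. In the same range all cohomology of pure weight is tautological. The proof combines plane models with Mukai's linear sections. In genus $6$ it requires showing that the cycles on the bielliptic locus attached to the weight $12$ cusp form contribute nothing new.
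\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In low genus, every rational Chow class on $\cm_g$ is tautological. This is due to Mumford \cite{Mum} for $g=2$, Faber \cite{Fa1} for $g=3,4$, Izadi \cite{Iz} for $g=5$, and Penev and Vakil \cite{PV} for $g=6$. Canning and Larson \cite{CL1} proved it for $g=7,8,9$, and also completed the treatment of the bielliptic locus in genus $6$.

The statement fails once enough points are marked. Building on Graber and Pandharipande \cite{GP}, van Zelm \cite{vZ} found a non-tautological cycle on $\cm_{g,n}$ when $g\geq 2$ and $2g+n=24$. Faro and Tamborini \cite{FT} did the same whenever $2\le g\le 12$ and $2g+n\ge 24$. We show that in the genera covered by Mukai's models there is no earlier failure.

\tpoint{Main Theorem}\label{t:main}{\em Let $6\le g\le 9$. The rational Chow ring $A^*(\cm_{g,n})$ is generated by the $\kappa$ and $\psi$ classes if and only if
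$$2g+n\le 23.$$
In this range the Chow ring of the $n$-th fiber power of the universal curve is tautological as well, and so is the pure weight cohomology $\bigoplus_k W_kH^k(\cm_{g,n},\Q)$.}\vspace{2mm}

The new assertion is the ``if'' direction. The table compares the largest $n$ covered with the earlier results; see \cite{La} for a survey.
\begin{center}
\begin{tabular}{l|cccc}
$g$ & $6$ & $7$ & $8$ & $9$\\ \hline
earlier work & $5$ \cite{CL2} & $3$ \cite{CLP} & $0$ \cite{CL1} & $0$ \cite{CL1}\\
Theorem~\ref{t:main} & $11$ & $9$ & $7$ & $5$
\end{tabular}
\end{center}
The theorem concerns generators. For $n>0$ we do not determine the relations, and we make no claim about injectivity of the cycle class map. The inequality $2g+n\le 23$ also has solutions with $g=10$ and $g=11$, which we do not treat.

\bpoint{New ingredients}
As in \cite{Be,CL2,CLP}, we place the curve in an ambient variety with simple Chow groups, and let the marked points impose linear conditions on its equations. In our range these conditions are often dependent, and most of the work concerns that situation.

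{\em (i)} If some of the marked points add up to a known line bundle along a locus, then classes on that locus come from fewer marked points (Lemma~\ref{l:abel}). So the geometry of the locus need not be studied.

{\em (ii)} We treat plane models uniformly, by blowing up their singular points one at a time. Residual intersections, as in Kleiman's multiple point theory \cite{Kl}, show that the resulting classes push forward to tautological ones. For sextics the construction has an extra bielliptic component. It shows that the locus of bielliptic curves with $m$ conjugate pairs is tautological for $g+m\le 11$. (For unpointed bielliptic curves see \cite{CL1,CL3}.)

{\em (iii)} In genus $7$, points in a hyperplane are handled through self-associated schemes. The remaining configurations are handled by moving the curve to a quintic del Pezzo threefold, where the conditions become independent.

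\epoint{Example}
Ten points on a bielliptic curve of genus $6$ give ten points on an elliptic curve. The tenth power of the universal elliptic curve carries the weight $12$ cusp form, so one might expect non-tautological classes on $\cm_{6,10}$. The classes in question are alternating in the ten points. The curve lies on a quintic surface, which is either a del Pezzo surface or an elliptic cone. The Chow groups of the del Pezzo surface have total rank at most $7$, so it supports no alternating class in ten points. Comparing the two kinds of surface, we move the suspect classes to the locus where the ten points form a canonical divisor. There (i) applies.

\bpoint{Structure of paper}
The tools are in \S\ref{s:back}. Plane models are treated in \S\ref{s:plane} and bielliptic curves in \S\ref{s:bi}. In \S\ref{s:strat} we stratify $\cm_g$, finish genus $6$, and reduce the other genera to the Mukai locus. That locus is treated in \S\ref{s:89} for $g=8,9$ and in \S\ref{s:7} for $g=7$.

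\section{Background}\label{s:back}

The ground field is $\C$, and Chow groups have rational coefficients. Our stacks are quotient stacks of finite type. Loci are reduced unless described as schemes. We write $\proj V$ for the space of lines in $V$.

If $Y$ is a stack over $\cm_g$, then $Y_n$ is the $n$-th fiber power of its universal curve $\pi:Y_1\to Y$, and $Y_n^\circ$ is the open substack where the points $p_1,\dots,p_n$ are distinct. We put $D=p_1+\dots+p_n$. For a class $\alpha$ on $Y_1$, its pullback along the $i$-th projection is $\alpha(p_i)$. Let $K$ be the relative canonical class, $K_i=K(p_i)$, $\Delta_{ij}$ the diagonals, and $\E$ the Hodge bundle.

The letter $U$ denotes an open substack of $\cm_g$. The tautological ring of $U_n$ is generated by the $\kappa_j$, $K_i$ and $\Delta_{ij}$. These rings contain the Chern classes of $\E$. They are stable under pullback and pushforward along projections and diagonals.

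\bpoint{Background on Chow groups}
We freely use excision, the Grassmann bundle theorem, and surjectivity of pushforward along proper surjective maps. Pullback along an affine bundle or a finite gerbe is an isomorphism. The following is also standard.

\tpoint{Lemma}\label{l:fib}{\em Let $T\to B$ be flat, and let $c_j$ be operational classes on $T$ that span the Chow groups of every geometric fiber. Then the Chow groups of the $n$-th fiber power of $T$ are spanned by the products $c_{j_1}(p_1)\cdots c_{j_n}(p_n)$, capped with pullbacks from $B$.}

\bpf The hypothesis is stable under base change, so we may take $n=1$. By \cite{EG} we may take $B$ to be an algebraic space. Noetherian induction reduces us to a single fiber, whose rational Chow groups inject into those of the geometric fiber.\epf

\bpoint{Background on the tautological ring}\label{s:known}
We use three known results.
\begin{enumerate}
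\item[(i)] $A^*(\cm_g)$ is tautological for $6\le g\le 9$ \cite{PV,CL1}.
\item[(ii)] For $g\ge4$ and $n\le g+7$, every class on $\cm_{g,n}$ supported on curves of gonality at most $3$ is tautological \cite[\S 9]{CL2}.
\item[(iii)] $A^*(\cm_{1,n})=\Q$ for $1\le n\le 10$ \cite{Be}.
\end{enumerate}

\tpoint{Lemma}\label{l:abel}{\em Let $M$ be a line bundle on $Y_1$, and let $i\in I\subset\{1,\dots,n\}$. Let $Z\subset Y_n$ be the locus where $\sum_{j\in I}p_j\sim M$. Every class on $Y_n$ supported on $Z$ has the form
$$\Big(c_1(M)(p_i)-\sum_{j\in I\setminus\{i\}}\Delta_{ij}\Big)\cap \mathrm{pr}^*\alpha+\mathrm{pr}^*\beta,$$
where $\mathrm{pr}:Y_n\to Y_{n-1}$ forgets $p_i$ and $\alpha,\beta\in A_*(Y_{n-1})$.}

\bpf On the universal curve $Z_1$, the section $p_i$ satisfies $\oh(p_i)\cong M(-\sum_{j\in I\setminus\{i\}}p_j)\otimes\pi^*P$ for a line bundle $P$ on $Z$. For $z\in A_*(Z)$ we have $(p_i)_*z=c_1(\oh(p_i))\cap\pi^*z$. Push this forward along $Z_1=Z\times_{Y_{n-1}}Y_n\to Y_n$.\epf

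\bpoint{Natural classes and good cycles}\label{s:good}
Let $Y$ be a Deligne--Mumford stack over $U$, and fix some operational classes on the $Y_n$, called generators. The {\em natural classes} form the smallest system of subalgebras of the operational rings $A^*(Y_n)$, $n\ge0$, with two properties. It contains the generators and the tautological classes. It is stable under pullback along maps that permute, repeat or forget points, and under pushforward along forgetful maps. A class $\alpha$ on $Y$ is natural as soon as $\pi^*\alpha$ is, because $\pi_*(K\pi^*\alpha)=(2g-2)\alpha$.

Suppose $Y\to U$ is proper. We call $\gamma\in A_*(Y)$ {\em good} if, for every $n\geq 0$ and every natural $\nu$ on $Y_n$, the pushforward of $\nu\cap\gamma$ to $U_n$ is tautological. Here $\gamma$ also denotes its flat pullback. For instance, $[U]$ is good when there are no generators. The projection formula gives the following rules.
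\begin{enumerate}
\item[(i)] A good cycle stays good on $Y_m$. It also stays good on a Grassmann bundle of a vector bundle with natural Chern classes, when we add the Chern classes of the universal subbundle as generators.
\item[(ii)] Let $a:Y'\to Y$ be proper. If $a_*\gamma'=\nu\cap\gamma$ with $\nu$ natural and $\gamma$ good, then $\gamma'$ is good for the generators pulled back from $Y$.
\item[(iii)] Conversely, if $\gamma'$ is good on $Y'$ and the generators on $Y$ pull back to natural classes, then $a_*\gamma'$ is good.
\end{enumerate}

We call $\gamma\in A_v(Y)$ a {\em virtual class} if every component of $Y$ has dimension at least $v$, and $\gamma$ has positive coefficient along each component of dimension $v$.

Suppose no curve in $U$ has a $g^r_{d-1}$. Then every $g^r_d$ on such a curve is complete and base point free. Let $\cG^r_d$ be the reduced stack of pairs $(C,L)$ of this kind, together with a trivialization of $\det V$, where $V=H^0(L)$. It is proper over $U$. Take $c_1(L)$ and the $c_i(V)$ as generators. The next lemma is a variant of Faber's argument for Brill--Noether loci \cite{Fa2}.

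\tpoint{Lemma}\label{l:BN}{\em $\cG^r_d$ has a good virtual class of dimension $3g-3+\rho$, where $\rho=g-(r+1)(g-d+r)$.}

\bpf Over $U_d$, form the Grassmann bundle of $r$-planes in $\pi_*\oh_D(D)$. Let $Y'$ be the zero locus of the coboundary map from the universal subbundle to $\E^\vee$. The localized top Chern class is a good virtual class on $Y'$, of dimension $3g-3+\rho+r$. On $Y'$, the bundle $V'=\pi_*\oh(D)$ is an extension of the universal subbundle by $\oh$.

After passing to a finite gerbe, $Y'$ maps to $\cG^r_d$, with $\oh(D)=L\otimes\zeta$ and $V'=V\otimes\zeta$ for a line bundle $\zeta$ on $Y'$. As $c_1(V')=(r+1)c_1(\zeta)$, the classes $c_1(\zeta)$, $c_1(L)$ and $c_i(V)$ are natural on $Y'$. Up to nilpotents, $Y'$ is the finite flat cover of $\proj V$ that orders the points of a divisor, and $\zeta$ is the pullback of $\oh(1)$. Cap with $c_1(\zeta)^r$ and push forward.\epf

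\section{Moduli of pointed curves with a plane model}\label{s:plane}

A {\em type} is a sequence $(d;m_1,\dots,m_r)$ with $3\ge m_1\ge\dots\ge m_r\ge2$ such that
$$g=\binom{d-1}2-\sum\binom{m_j}2,\qquad k:=3d-\sum m_j>0.$$

Let $S(j)\to B(j)$ be the universal plane blown up at $j$ ordered, possibly infinitely near, points. Thus $B(0)=BSL_3$, $S(0)=\proj V^\vee$, $B(j)=S(j-1)$, and $S(j)$ is the blow-up of $S(j-1)\times_{B(j-1)}S(j-1)$ along the diagonal. Write $L$ for the line class and $E_j$ for the total transforms of the exceptional divisors. By Lemma~\ref{l:fib}, the Chow ring of a fiber power of $S(j)$ is generated by pullbacks from the factors. The ring $A^*(S(j))$ is generated by $E_j$ and the two pullbacks of $A^*(S(j-1))$.

\bpoint{Resolving a plane model}
Assume no curve in $U$ has a $g^2_{d-1}$. Put $Y(0)=\cG^2_d$, with its map $f_0$ from the universal curve to $S(0)$. Suppose we have $Y(j-1)$ and a map $f_{j-1}$ to $S(j-1)$, and that
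\begin{equation}\label{eq:adapted}
\text{on each curve, all fibers of $f_{j-1}$ have length at most $m_j$.}
\end{equation}
Let $Y(j)\subset Y(j-1)\times_{B(j-1)}S(j-1)$ be the closed locus of points $q_j$ over which the fiber has length $m_j$. These fibers form a relative Cartier divisor on the universal curve over $Y(j)$, so $f_{j-1}$ lifts to a map $f_j$ to $S(j)$.

We say that $U$ is {\em adapted} to the type if this works for all $j\le r$, and we assume so in this section. Each $Y(j)$ is proper over $U$. Its generators are the classes in $f_j^*A^*(S(j))$.

\tpoint{Proposition}\label{p:virtual}{\em $Y(j)$ has a good virtual class of dimension
$$v_j=g+3d-9-\sum_{i\le j}(m_i-2).$$}

\bpf The case $j=0$ is Lemma~\ref{l:BN}. For $j>0$ write $f=f_{j-1}$ and $S=S(j-1)$. Let $X^l\subset Y(j-1)_l$ be the locus where the divisor $D=p_1+\dots+p_l$ lies in a fiber of $f$. We construct a good virtual class $\gamma^l$ on $X^l$, of dimension $v_{j-1}+2-l$. For $l=1$ it is the flat pullback from $Y(j-1)$.

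Map the universal curve over $X^l$ to the fiber square of $S$ by $p\mapsto(f(p_1),f(p))$. The preimage of the diagonal contains the Cartier divisor $D$. The residual scheme is locally defined by two equations and has support $X^{l+1}$. Apply the residual intersection theorem \cite[Thm.~9.2]{Fu} to a cycle representing $\gamma^l$. It gives a class $\gamma^{l+1}$ on $X^{l+1}$ whose pushforward is
$$\big((f\times f)^*[\Delta_S]-(f^*c_1(T_S)-D)\cdot D\big)\cap\gamma^l,$$
where $T_S$ is the relative tangent bundle. The first factor is natural, so $\gamma^{l+1}$ is good. Near the generic point of a component of $X^{l+1}$ of the expected dimension, $X^l$ also has the expected dimension, so $\gamma^l$ is a positive cycle there. The coefficient of $\gamma^{l+1}$ is then a positive combination of multiplicities. Hence $\gamma^{l+1}$ is a virtual class.

The map $X^{m_j}\to Y(j)$ given by $q_j=f(p_1)$ is finite and surjective. It pulls $f_j^*E_j$ back to $D$, so it pulls all generators back to natural classes. Now push $\gamma^{m_j}$ forward.\epf

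Let $Y\subset Y(r)$ be the open substack where $f_0$ is birational onto its image. By the genus formula, $f_r$ embeds the curve $C$ in the blown-up plane $S$, with class $dL-\sum m_jE_j$. Put $M=-K_S|_C$. It has degree $k$, and
$$K_C-M=\Big((d-6)L-\sum(m_j-2)E_j\Big)\Big|_C.$$

\tpoint{Theorem}\label{t:plane}{\em
\begin{enumerate}
\item[(a)] If $Y$ is nonempty, it is smooth and irreducible of dimension $v_r$.
\item[(b)] Suppose that $n\le k$, or that $n=k+1$ and $K_C-M$ is globally generated at every point of $Y$. Then every class on $Y_n$ is natural.
\item[(c)] If $Y=Y(r)$, then $[Y]$ is good. For $n$ as in {\rm (b)}, every class on $U_n$ supported over the image of $Y$ is then tautological.
\end{enumerate}}

\bpf The normal bundle of $C$ in $S$ is $K_C+M$. So for distinct points of $C$ we have
$$H^1(S,I_D(C))=H^0(C,D-M)^\vee,\qquad H^2(S,I_D(C))=0.$$
For $n=0$ both vanish. Hence the pairs $(S,C)$, with $C$ smooth and connected in the given class and $[C]\in U$, form an open substack of a projective bundle over an open substack of $B(r)$. This stack is reduced, so it maps to $Y$, and the map is inverse to the one given by $f_r$. Its dimension is $(2r-8)+(g-1+k)=v_r$. This proves (a).

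For (b), use induction on $n$. Classes supported on diagonals are natural. The locus in $Y_n^\circ$ where $h^0(D-M)=0$ is open in a projective bundle over an open substack of the $n$-th fiber power of $S(r)$. Its Chow ring is generated by natural classes and the hyperplane class $\zeta$. By adjunction, $\pi^*\zeta$ differs from $K$ by a class pulled back from $S(r)$, so $\zeta$ is natural too.

Suppose $h^0(D-M)>0$. Then either $n=k$ and $D\sim M$, or $n=k+1$ and $D\sim M+q$. In the second case $q$ is a base point of $|M+q|$, by Riemann--Roch and our hypothesis. In both cases, therefore, $k$ of the marked points add up to $M$. Classes on this locus are natural by Lemma~\ref{l:abel} and induction.

Part (c) follows from (a), (b) and Proposition~\ref{p:virtual}.\epf

\section{Moduli of pointed bielliptic curves}\label{s:bi}

From now on $6\le g\le9$ and $1\le n\le 23-2g$. We prove by induction on $n$ that $A^*((\cm_g)_n)$ is tautological, starting from \S\ref{s:known}(i). So {\em we assume the statement for fewer than $n$ points}. In particular, classes supported on diagonals are tautological.

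In this section $U$ is the locus of curves with no $g^1_3$ and no $g^2_5$.

\tpoint{Theorem}\label{t:bi}{\em Every class on $U_n$ supported over the bielliptic locus is tautological.}\vspace{2mm}

Let $\cE\to\cm_{1,1}$ be the universal elliptic curve, with zero section $o$. On its fiber power $\cE^n$ we have the divisors $o_i$, the diagonals $\delta_{ij}$, and the classes $P_{ij}=\delta_{ij}-o_i-o_j$. As $A^1(\cm_{1,1})=0$, we have $o_i^2=\delta_{ij}^2=0$.

Let $\cB$ be the stack of double covers $\varphi:C\to E$ of an elliptic curve, with $C$ smooth, $\varphi_*\oh_C=\oh\oplus\Lambda^{-1}$, and $\Lambda\sim(g-1)o$ on fibers. It is finite and surjective over the bielliptic locus. There is a flat map $\cB_n\to\cE^n$ given by $x_i=\varphi(p_i)$. Let $\cB_n'\subset\cB_n^\circ$ be the open substack where no $2g-2$ of the points form a canonical divisor. By Lemma~\ref{l:abel} and induction, classes on the complement of $\cB'_n$ push forward to tautological classes on $U_n$.

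\tpoint{Lemma}\label{l:bigen}{\em On $\cB_n$ we have $K_i=(g-1)o_i$. For every closed $Z\subset\cE^n$, pullback from $A_*(Z)$ to the Chow groups of its preimage in $\cB_n'$ is surjective.}

\bpf Write $c_1(\Lambda)=(g-1)o+t$, with $t$ pulled back from the base. The stack $\cB$ is the complement of the discriminant in the vector bundle $H^0(\Lambda^2)$ over $\cm_{1,1}\times B\G_m$. The discriminant has nonzero weight, so $t=0$ on $\cB$. Since $K=\varphi^*c_1(\Lambda)$, the first claim follows.

Write the curve as $y^2+by+f=0$ in the total space of $\Lambda$, with $b\in H^0(\Lambda)$ and $f\in H^0(\Lambda^2)$. This replaces $\cB$ by a vector bundle over it. Passing through given points imposes affine-linear conditions on $(b,f)$, whose linear part is evaluation of $H^0(C,2K)$ at the $p_i$. They are independent unless $h^0(D-K)>0$. As $n\le 2g-1$, that happens only if $D$ contains a canonical divisor. So, up to a vector bundle, $\cB_n'$ is open in an affine bundle over an open substack of the vector bundle $\bigoplus\Lambda_{x_i}$ on $\cE^n\times B\G_m$. As $t=0$, the second claim follows.\epf

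\tpoint{Proposition}\label{p:pairs}{\em Every polynomial in the $o_i$ and $\delta_{ij}$ on $\cB_n$ pushes forward to a tautological class on $U_n$.}

\bpf Three distinct points of $C$ cannot have the same image in $E$, and $o_i$ is a multiple of $K_i$. So it suffices to treat the classes $P_{12}P_{34}\cdots P_{2m-1,2m}$ on $\cB_{2m}$, for $m\le 11-g$. Setting the last two points equal and forgetting them multiplies the remaining factors by $-4$. Hence it suffices to take $m=11-g$.

Put $r=10-g$. The stack $U$ is adapted to the type $(6;2^r)$. A $g^2_6$ on a curve in $U$ is either birational, or a double cover of a smooth cubic $E$. In the second case each $q_j$ can be any point of $E$. Thus $Y(r)=\overline Y\cup Y'$, where $Y'$ parametrizes bielliptic curves with a class $L\in\Pic^3E$ and points $q_1,\dots,q_r\in E$. Both components have dimension $g+9=v_r$. By Proposition~\ref{p:virtual}, a combination $a[\overline Y]+b[Y']$ with $a,b>0$ is good.

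For a line bundle $N$ on a family of curves, let $\bar c(N)$ be the unique class $c_1(N)-uK-\pi^*\beta$, with $u\in\Q$, that has fiber degree $0$ and satisfies $\pi_*(K\,\bar c(N))=0$. It is additive in $N$, and is natural when $c_1(N)$ is. Put
$$e_0=\bar c\Big(3L-\sum E_j-K\Big),\qquad e_j=\bar c(E_j)\quad(1\le j\le r).$$
By adjunction, $3L-\sum E_j-K$ is fiberwise trivial over $Y$, hence over $\overline Y$. So $e_0=0$ there, and on $\overline Y$ all the $e_j$ are pullbacks of natural classes from $Y(r-1)$.

The bielliptic part of $Y(r-1)$ has dimension $g+8<v_{r-1}$, so it is not a component. Therefore $Y(r-1)$ is irreducible of dimension $v_{r-1}$, its fundamental class is good, and $\overline Y\to Y(r-1)$ is generically finite. By \S\ref{s:good}(ii), $[\overline Y]$ is good for the generators $e_0,\dots,e_r$. Subtracting, so is $[Y']$.

Cover $Y'$ by $\cB\times_{\cm_{1,1}}\cE^{r+1}$, with coordinates $\ell,q_1,\dots,q_r$ and $L=\oh(\ell+2o)$. Put $q_0=3\ell-\sum q_j$ in the group law. Then $e_j(p)=P(q_j,\varphi(p))$ for all $j$, and $(q_0,\dots,q_r)$ is an isogeny of $\cE^{r+1}$. The correspondence $P$ is symmetric and idempotent, so integrating $P(q,x)P(q,x')$ over $q$ gives $P(x,x')$. Consequently the tautological pushforward of
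$$\prod_{j=0}^r e_j(p_{2j+1})\,e_j(p_{2j+2})\cap[Y']$$
is a positive multiple of the required class, with $m=r+1$.\epf

For $n\le9$, stratify $\cE^n$ by coincidences among $o,x_1,\dots,x_n$. By \S\ref{s:known}(iii), $A^*(\cE^n)$ is generated by the $o_i$ and $\delta_{ij}$. This proves Theorem~\ref{t:bi} except when $g=6$ and $n=10,11$. For those cases we need a standard consequence of Abel's theorem.

\tpoint{Lemma}\label{l:sign}{\em Let $J_n\subset A^*(\cE^n)$ be spanned by the classes $\mathrm{pr}_i^*z$ and $o_i\,\mathrm{pr}_i^*z$, where $\mathrm{pr}_i$ forgets $x_i$. If $n$ is odd, then $J_n=A^*(\cE^n)$. In general, $S_n$ acts by the sign character modulo $J_n$ and the classes supported on diagonals.}

\bpf Fix an integral closed $Z\subset\cE^n$. For sections $y_1,\dots,y_n$ of $\cE$ over $Z$, let $\{y_1,\dots,y_n\}$ be the pushforward of $[Z]$ along the map $Z\to\cE^n$ they define. The divisor class $[y+y']-[y]-[y']+[o]$ is pulled back from $Z$. So the symbol is additive in each entry modulo $J_n$. It is supported on a diagonal when two entries agree, which gives the second claim. Negating all entries gives an isomorphic map to the stack $\cE^n$, which gives the first.\epf

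\bpoint{Genus $6$ with ten points}
Let $g=6$. Each canonical curve in $U$ is a quadric section of a unique normal, arithmetically Gorenstein quintic surface $S\subset\proj^5$ \cite{AH,Sc}. (The five quadrics of $S$ are those occurring in the linear syzygies of $C$.) Such a surface is either a del Pezzo surface with du Val singularities, of which there are finitely many, or a cone over an elliptic normal quintic \cite{HW}. The cones correspond to the bielliptic curves.

By the Pfaffian structure theorem \cite{BE}, the Hilbert scheme of these surfaces is smooth of dimension $35$. The cones form a smooth closed subvariety of dimension $30$. The map from pairs $(S,C)$ to the Hilbert scheme of canonical curves in $U$ is a bijective morphism of smooth varieties. So $U$ is the stack of such pairs modulo $PGL_6$.

Let $\cP$ be the smooth stack of surfaces $S$ with ten smooth points, modulo $PGL_6$. When $S$ is a cone, we require the points to lie on distinct rulings. Let $i:\cK\hookrightarrow\cP$ be the locus of cones, of codimension $5$. Let $Z\subset\cP$ be the degeneracy scheme where the ten points lie in a hyperplane. Finally, let $\cL$ be the stack of genus one curves with ten distinct points and a point of $\Pic^5$. Projection from the vertex gives a map $\cK\to\cL$.

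\tpoint{Proposition}\label{p:cone}{\em If $z\in A^c(\cL)$ is alternating under $S_{10}$, then $i_*z$ vanishes on $\cP\setminus Z$.}

\bpf First, $A_*(\cP\setminus\cK)$ contains no alternating class other than $0$. Indeed, stratify by the isomorphism class of $S$. Let $\tilde S$ be the minimal resolution, so $\dim A_*(\tilde S)=7$, and let $G$ be the identity component of $\Aut S$. All classes on $\tilde S$ lift to equivariant classes. By Lemma~\ref{l:fib}, the Chow groups of the stratum are an $S_{10}$-equivariant quotient of $A^*(BG)\otimes(\Q^7)^{\otimes10}$. The claim follows from $\wedge^{10}\Q^7=0$.

Next we describe $\cK$. A cone minus its vertex is a torsor over $E$ under a line bundle $\Lambda$ of degree $5$, and its trivializations form a torsor under $H^0(\Lambda)$. So $\cK$ is the total space of the rank $5$ bundle
$$N'=\Big(\bigoplus\Lambda_{x_i}\Big)\Big/H^0(\Lambda)$$
over the stack of all $(E,\Lambda,x_i)$. That stack is $\cL\times B\G_m$, so $A^*(\cK)=A^*(\cL)[t]$ with $t=c_1(\Lambda_{x_1})$.

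Let $N$ be the normal bundle of $\cK$. The $\G_m$ that scales the cone has no zero weight on $N'$. It has none on $N$ either, since its invariant first order deformations are cones. Hence $c_5(N)$ and $c_5(N')$ are polynomials of degree $5$ in $t$, with nonzero rational leading coefficients.

The scheme $Z\cap\cK$ is the zero section of $N'$. Near it, $Z$ is defined by five equations, so it is smooth and transverse to $\cK$. On a neighborhood of $Z\cap\cK$ in $Z$, the hyperplane is unique and cuts out a smooth elliptic quintic through the ten points. This extends the map $Z\cap\cK\to\cL$. Pull $z$ back to that neighborhood, extend it to a class on $Z$, and take the alternating part. By the first paragraph, the pushforward to $\cP$ equals $i_*\Phi$ for some $\Phi\in A^c(\cK)$. Applying $i^*$ gives
$$c_5(N)\,\Phi=c_5(N')\,z .$$
Comparing highest powers of $t$, we see that $\Phi$ is a nonzero rational multiple of $z$. So $i_*z$ is supported on $Z$.\epf

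\epoint{End of the proof of Theorem~\ref{t:bi}}
Let $n=10$. By Lemmas~\ref{l:bigen} and~\ref{l:sign} and Proposition~\ref{p:pairs}, we need only treat the pullback of an alternating class $z\in A^*(\cE^{10})$. The same results show that classes supported on bielliptic curves with two conjugate marked points are tautological. Remove that locus from $U_{10}^\circ$, together with the locus $D\sim K$.

What remains maps to $\cP\setminus Z$. The map is smooth, because the points impose independent conditions on quadrics. On the locus of distinct points, $\cE^{10}$ is finite \'etale over $\cL$, and $\cB_{10}$ is the pullback of this cover to the bielliptic locus. So our class is the pullback of $i_*z'$, where $z'$ is the pushforward of $z$ to $\cL$. It vanishes by Proposition~\ref{p:cone}.

Let $n=11$. By Lemmas~\ref{l:bigen} and~\ref{l:sign}, we need only treat classes pulled back from $\cB_{10}$, possibly multiplied by some $K_i$. Their pushforwards are tautological by induction.\epf

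\section{Stratification of $\cm_g$, and structure of the argument}\label{s:strat}

\bpoint{The strata}
We remove the following loci from $\cm_g$, in order. At each step $U$ is what remains, and the locus removed is closed in $U$. A type stands for the image of the corresponding $Y(r)$.
\begin{center}
\begin{tabular}{c|l|c|c}
step & locus & $g$ & $k$\\ \hline
1 & curves with a $g^1_3$ & all & \\
2 & $(5;\emptyset)$ & $6$ & $15$\\
3 & bielliptic curves & all & \\
4 & $(6;2^{10-g})$ & all & $2g-2$\\
5 & $(7;3,3)$ & $9$ & $15$\\
6 & $(7;3,2^{12-g})$ & $7,8,9$ & $2g-6$\\
7 & $(7;2^{15-g})$ & $8,9$, and $7$ if $n\le6$ & $2g-9$\\
8 & curves with a $g^1_4$ & $9$ & \\
9 & $(8;3,3,2^6)$ & $9$ & $6$\\
10 & curves with a $g^1_5$ & $9$ &
\end{tabular}
\end{center}

\tpoint{Theorem}\label{t:strata}{\em At each step, all classes on $U_n$ supported over the removed locus are tautological. Nothing remains at the end if $g=6$, or if $g=7$ and $n\le6$. Otherwise what remains is the {\em Mukai locus}, consisting of the curves with no $g^1_4$, no $g^2_7$, or no $g^1_5$, for $g=7$, $8$, $9$ respectively.}

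\bpoint{How the Main Theorem follows}
Theorem~\ref{t:strata} is proved in the rest of this section, and the Mukai loci are treated in Theorems~\ref{t:89} and~\ref{t:7}. By excision, this completes the induction on $n$. So $A^*((\cm_g)_n)$ and its quotient $A^*(\cm_{g,n})$ are tautological for $2g+n\le23$. For $2\le g\le12$ and $2g+n\ge24$, there is an algebraic cycle on $\cm_{g,n}$ with non-tautological cohomology class \cite[Thm.~1.1]{FT}.

It remains to treat pure weight cohomology. The algebraic closure of a finitely generated extension of $\C$ is abstractly isomorphic to $\C$, so the Chow ring of $\cm_{g,n}$ is tautological over all such fields. By Lemma~\ref{l:fib}, the map $A_*(\cm_{g,n})\otimes A_*(B)\to A_*(\cm_{g,n}\times B)$ is then surjective for all $B$. By \cite[Lem.~4.3]{CLP}, this property implies that the cycle class map is onto $\bigoplus W_kH^k$.

\bpoint{The plane strata}
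Step 1 is \S\ref{s:known}(ii), and step 3 is Theorem~\ref{t:bi}. For the types we apply Theorem~\ref{t:plane}(c). We must check that $U$ is adapted and that $Y=Y(r)$.

This is clear in step 2. It holds in step 4 by the description of the $g^2_6$'s in \S\ref{s:bi}. After step 4 no curve has a $g^2_6$, so genus $6$ is finished.

In steps 5--7, each $g^2_7$ is birational, with fibers of length at most $3$. Suppose there are two triple points and a third singular point, possibly infinitely near. Then $2L-E_1-E_2-E_3$ gives a net of degree at most $6$, which is impossible. So every septic model has one of the listed types, and $U$ is adapted when they are taken in the given order. After step 7 no curve has a $g^2_7$. In genus $7$ this leaves nothing.

In genus $7$, the curves removed in steps 1--6 are exactly those with a $g^1_4$. Indeed, all the removed curves have one. Conversely, let $A$ be a $g^1_4$ on a curve with no $g^2_6$, and let $x\in C$. The septic model given by $K-A-x$ is singular, so $h^0(K-A-x-a-b)\ge2$ for some $a,b$. Then $A+x+a+b$ is a $g^2_7$ with a triple point.

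In step 9, fibers have length at most $3$, as there is no $g^1_4$. A $g^2_8$ with a fiber of length $3$ is birational, since its degree onto the image divides both $3$ and $8$. Three triple points would give a $g^2_7$, by means of conics as above.

Finally, $n\le k$ except in three cases, where $n=k+1$: step 4 for $g=6$, and steps 6 and 7 for $g=7$. In these cases $K_C-M$ is trivial, a $g^1_4$, or a $g^2_7$, respectively, and is globally generated.

\bpoint{Tetragonal curves of genus $9$}
In steps 8 and 10, let $\cH=\cG^1_d$, with $d=4$ or $5$. It is open in the Hurwitz stack, so it is smooth and irreducible of the expected dimension. By Lemma~\ref{l:BN}, $[\cH]$ is good. It suffices to show that every class on $\cH_n$ is natural, for $n\le5$.

Let $A$ be the pencil and $\alpha:C\to\proj^1$ its map. Write $\alpha_*\oh_C=\oh\oplus E^\vee$, and let $F$ be the kernel of $\Sym^2E\to\alpha_*\omega_\alpha^2$. The curve lies in $\proj E^\vee$, and $H^0(E(-2-j))=H^0(K-jA)$. We use the structure theorems of Casnati and Ekedahl \cite{CE,Ca}, in the form for stacks given in \cite{CL0}.
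\begin{itemize}
\item Covers of degree $4$ correspond to pairs with $\det F\cong\det E$, and sections of $F^\vee\otimes\Sym^2E$. The curve is the zero scheme.
\item Covers of degree $5$ correspond to pairs with $\det F\cong(\det E)^2$, and sections $\eta$ of $\wedge^2F\otimes E\otimes\det E^\vee$. The curve is given by $\eta\wedge\eta=0$.
\end{itemize}
On the locus where the relevant bundle has no $H^1$, every Chow class on $\cH$ is natural \cite[\S2]{CL1}.

Let $d=4$. Then $E$ and $F$ have degree $12$. All summands of $E$ have degree at least $3$, since otherwise $h^0(2A)\ge4$ and $C$ has a $g^2_7$. We claim that $F=\oh(6)^2$. Let $f_1\le f_2$ be its degrees, and let $q_i\in H^0(\Sym^2E(-f_i))$ be the equations.

Suppose $f_2=7$. Then $H^1(F^\vee\otimes\Sym^2E)=0$, so $C$ is a limit of curves with the same $F$ and with $E=\oh(4)^3$. For those curves $q_2$ is a pencil of plane conics. A base point gives a section of $\proj E^\vee$, on which $q_1$ cuts out a divisor $Q\subset C$ of degree $3$. It imposes at most two conditions on $H^0(K-A)$, so $A+Q$ is a $g^2_7$. Then $C$ has a $g^2_7$ too, a contradiction.

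Suppose $f_2\ge8$. The discriminant of $q_2$ has degree $24-3f_2$. If it is nonzero, then $f_2=8$ and $S=\{q_2=0\}$ is a Hirzebruch surface, with $C\in|-2K_S|$. So $S$ is $\F_0$, $\F_1$ or $\F_2$, and $C$ has a $g^3_8$ or a $g^2_6$. If it is zero, the general conic is a pair of distinct lines. Their vertex is a subbundle $\oh(-m)\subset E^\vee$ with $m\ge3$. The discriminant of the induced form on the quotient has degree $2(12-m)-2f_2\le2$. So $\alpha$ factors through a rational double cover of $\proj^1$, and $C$ is hyperelliptic. These contradictions prove the claim.

Thus $H^1(F^\vee\otimes\Sym^2E)=0$. Since $H^1(F(-6))=0$, the space $H^0(\Sym^2E(-6))$ surjects onto $H^0(2K-2A)$. That line bundle has degree $24$, so $n\le5$ points impose independent conditions. Hence $\cH_n^\circ$ is open in a vector bundle over an open substack of the $n$-th fiber power of $\proj E^\vee$, taken over the stack of pairs $(E,F)$. By Lemma~\ref{l:fib}, its Chow ring is generated by $A^*(\cH)$, the $K_i$ and the $c_1(A)(p_i)$. All of these are natural, and induction on $n$ takes care of the diagonals.

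\bpoint{Pentagonal curves of genus $9$}
Let $d=5$. We first show that $C$ has no $g^1_5$, say $A'$, with $h^0(A+A')\ge4$. Here $A'=A$ is allowed.

If it did, four sections including the products from $A$ and $A'$ would map $C$ to a quadric surface, avoiding the vertex if there is one. The map is birational onto its image, because $5$ is prime and the image spans $\proj^3$. The image is a quintic section, of arithmetic genus $16$, so it has a singular point. That point is double, as $C$ has no $g^2_7$. Projecting from it gives an octic with two triple points, possibly infinitely near. But such curves were removed in step 9.

Consequently $A$ is the only $g^1_5$, and $h^0(K-2A)=1$. Moreover, no singular quadric contains the image of $C$ in $\proj^4$ under $|K-A|$. For such a quadric would write $K-A$ as a sum of two moving divisors, one of them a $g^1_5$, say $A'$, and then $h^0(A+A')\ge4$. Every pencil of quadrics has a singular member, so at most one quadric contains the image.

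The bundles $E$ and $F$ have ranks $4$ and $5$ and degrees $13$ and $26$. From $h^0(E(-4))=1$ we get $E=\oh(3)^3\oplus\oh(4)$. Then $H^0(F(-6))$ is the space of quadrics just considered, so $F=\oh(5)^4\oplus\oh(6)$. In particular the $H^1$ above vanishes, and all classes on $\cH$ are natural.

Put $V_5=H^0(E(-3))$ and $F'=F/\oh(6)$. There is a canonical presentation
$$0\to\ell(2)\xrightarrow{\,u\,}V_5(3)\to E\to0,$$
with $\ell$ one-dimensional, so $\det E=\det V_5\otimes\ell^\vee(13)$. The image $\eta'$ of $\eta$ in $\wedge^2F'\otimes E\otimes\det E^\vee$ is a skew $4\times4$ matrix with entries in $V_5$. Its Pfaffian defines the smooth quadric $Q\subset\proj V_5^\vee$, and $\eta'$ has rank $2$ at every point of $Q$.

Let $B$ be the stack of the data $(\proj^1,V_5,\ell,F,\eta')$ with $Q$ smooth, including the isomorphism of determinants. We obtain $\cH$ from $B$ by choosing first $u$ and then a lift $\eta$ of $\eta'$, subject to open conditions. A point $p\in\proj^1\times Q$ lies on $C$ when $u(p)=0$ and $\eta(p)\wedge\eta(p)=0$.

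The first condition is linear in $u\in H^0(\oh(1))\otimes V_5$, and this space surjects onto $H^0(K)$. The lifts $\eta$ are given by a vector of four further entries in $H^0(K)$. The second condition says that its value at $p$ lies in the plane determined by $\eta'(p)$, so it is affine-linear. Both sets of conditions are independent whenever the $p_i$ impose independent conditions on $H^0(K)$.

On that locus, the Chow ring of $\cH_n^\circ$ is therefore a quotient of that of the $n$-th fiber power of $\proj^1\times Q$ over $B$. The rational Chow ring of a smooth quadric threefold is generated by the hyperplane class. So the generators are again $A^*(\cH)$, the $K_i$ and the $c_1(A)(p_i)$. On the complement, $n=5$ and $D\sim A$, and Lemma~\ref{l:abel} applies. With induction on $n$, this proves Theorem~\ref{t:strata}.\epf

\section{The Mukai locus in genus $8$ and $9$}\label{s:89}

From now on $U$ is the Mukai locus. For $g=7,8,9$, let $X\subset\proj\Sigma$ be
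$$OG_+(5,10)\subset\proj^{15},\qquad G(2,6)\subset\proj^{14},\qquad LG(3,6)\subset\proj^{13},$$
and let $G$ be $Spin_{10}$, $SL_6$, $Sp_6$, respectively. Let $V$ be the standard representation, and let $\cU\subset V\otimes\oh_X$ be the universal subbundle.

\tpoint{Theorem (Mukai \cite{Mu7,Mu8,Mu9})}{\em The transverse sections $X\cap\proj W$ with $\dim W=g$ are exactly the canonical curves in $U$. Two of them are isomorphic if and only if they lie in the same $G$-orbit.}\vspace{2mm}

As in \cite{PV,CL1,CLP}, we need this for stacks. Let $G(g,\Sigma)^\circ$ be the locus of transverse sections, and let $\overline G$ be the adjoint group. The stabilizer of $W$ in $\overline G$ injects into $\Aut C$, because $\overline G$ acts faithfully on the projective space of quadrics through $X$, which is also that of quadrics through $C$. The variety $G(g,\Sigma)^\circ$ is the complement of a divisor, hence affine, so the action is proper. The map $[G(g,\Sigma)^\circ/\overline G]\to U$ is thus representable, separated, birational and bijective. By Zariski's Main Theorem it is an isomorphism. Replacing $\overline G$ by $G$ does not change Chow groups.

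\tpoint{Theorem}\label{t:89}{\em For $g=8,9$, the ring $A^*(U_n)$ is tautological.}

\bpf Classes pulled back from $U$ are tautological by \S\ref{s:known}(i). On $U_1$, the bundle $\oh_X(1)$ differs from the canonical bundle by such a class. The normal bundle of $C$ in $X$ is $(\Sigma/W)\otimes\oh(1)$, so $\ch(T_X)$ is tautological on $U_1$.

For $g=9$ we have $T_X=\Sym^2\cU^\vee$. Its $\ch_j$ is $(3+2^{j-1})\ch_j(\cU^\vee)$ plus a polynomial in lower classes. For $g=8$ we have $T_X=\cU^\vee\otimes V/\cU$. Its $\ch_2$ is $2\ch_2(\cU)$ plus a polynomial in $c_1(\cU)$ and the $c_i(V)$. In both cases the Chern classes of $\cU$ are tautological on $U_1$.

The locus where the $p_i$ are linearly independent is open in a Grassmann bundle over an open substack of $[X^n/G]$. Its Chow ring is generated by $A^*(U)$ and the $c_j(\cU)(p_i)$, so it is tautological. For $g=9$ this locus is all of $U_n^\circ$, since $n\le5$ and there is no $g^1_5$.

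Let $g=8$, so that $n\le7$. As there is no $g^2_7$, distinct points satisfy at most one linear relation. Let $Z_I\subset U_n^\circ$ be the locus where there is a relation with support exactly $I$, and put $s=|I|$. On $Z_I$, the divisor $D_I=\sum_{i\in I}p_i$ is a fiber of a map of degree $s$. Counting branch points shows that $Z_I$ has codimension $9-s$. This is the expected codimension of the locus where $\E\to\bigoplus_{i\in I}\omega_{p_i}$ is not surjective, and the rest of that locus has smaller dimension. We will show that $Z_I$ is irreducible, with Chow ring generated by tautological classes. The Porteous formula and excision then finish the proof.

Write the relation as $\sum_{i\in I}w_i=0$, with $0\ne w_i\in\wedge^2\cU_{p_i}$. The $w_i$ define a symplectic form on $\bigoplus_{i\in I}\cU_{p_i}^\vee$. The relation says precisely that the image $\cS$ of $V^\vee$ is isotropic. Hence $r=\dim\cS\le s$. The points lie in a sub-Grassmannian $G(2,r)$, of codimension $\binom{r-2}2$ in its span. They span a $\proj^{s-2}$ that meets $X$ in a finite set, so $s-2\le\binom{r-2}2$. The only possibilities are
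$$(s,r)=(5,5),\ (6,6),\ (7,6).$$

We can therefore build $Z_I$ in stages, imposing open conditions along the way. Start with $V$ and with $s$ planes $\cU_{p_i}$ whose determinants are identified. Choose an isotropic $r$-plane $\cS\subset\bigoplus\cU_{p_i}^\vee$, then a surjection $V^\vee\to\cS$, then the other $n-s$ points of $X$, and finally $W$. So $Z_I$ is irreducible. Its Chow ring is generated by tautological classes and the Chern classes of $\cS$. If $r=6$, then $\cS=V^\vee$ and we are done.

If $r=5$, then $\cS=V^\vee/\ell$ for a line bundle $\ell$. The corresponding section of $\cU^\vee|_C$ vanishes on $D_I$. It vanishes on no larger divisor $D_I+q$. Indeed, such a divisor would span a $\proj^4$ inside the span of $G(2,5)$, and this $\proj^4$ would meet $X$ in a curve. So we have an exact sequence
$$0\to\ell(D_I)\to\cU^\vee\to\ell^\vee\otimes\det\cU^\vee(-D_I)\to0.$$
The outer terms have $2$ and $4$ sections. The space $V^\vee$ injects into $H^0(\cU^\vee|_C)$, since otherwise $\proj W$ would meet a $G(2,5)$ in a fourfold. Therefore
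$$c_1(V^\vee)=-2c_1(\ell)+c_1(\pi_*\oh(D_I))+c_1(\pi_*\det\cU^\vee(-D_I)).$$
Let $R\subset\bigoplus_{i\in I}T_{p_i}C$ be the line of the relation. It is isomorphic to each summand. Now $\pi_*\oh(D_I)$ is an extension of $R$ by $\oh$, and there is an exact sequence
$$0\to\pi_*\omega(-D_I)\to\E\to\textstyle\bigoplus_{i\in I}\omega_{p_i}\to R^\vee\to0 .$$
So the last two terms in the formula are tautological, and hence so is $c_1(\ell)$.\epf

\section{The Mukai locus in genus $7$}\label{s:7}

\tpoint{Theorem}\label{t:7}{\em For $g=7$ and $7\le n\le9$, the ring $A^*(U_n)$ is tautological.}\vspace{2mm}

We know already that $A^*(U_m)$ is tautological for $m\le6$. We also know the stack $Y$ of type $(7;2^8)$ over $U$. It is proper and surjective over the stack $\mathscr{W}^2_7$ of all $g^2_7$'s. By Theorem~\ref{t:plane}, $[Y]$ is good and all classes on $Y_6$ are natural.

\bpoint{Points in a hyperplane}
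Let $\mu=(\mu_1,\dots,\mu_r)$ be a partition of $12$. Let $\cH(\mu)\subset U_r^\circ$ be the locus where $\Gamma=\sum\mu_ip_i$ is canonical. It is smooth of pure dimension $12+r$ \cite{Po}. We have $\Gamma=X\cap\proj W'$, with $\dim W'=6$. Let $\cA$ be the reduced stack of the $W'$ that arise, with the points of $\Gamma$ labeled, modulo $\overline G$. Then $\cH(\mu)$ is open in a $\proj^9$-bundle over $\cA$, so $\cA$ is smooth of dimension $3+r$.

The scheme $\Gamma\subset\proj^5$ is self-associated. That is, the quadrics restrict onto the kernel of a functional $\tau$ on $H^0(\oh_\Gamma(2))$, and $\tau$ generates the dual module. Indeed, if $\omega$ is the differential with divisor $\Gamma$, then by Noether's theorem we can take $\tau(q)=\sum\operatorname{Res}(q/\omega)$. The linear forms are thus a maximal isotropic subspace of $H^0(\oh_\Gamma(1))$, for the pairing given by $\tau$. For reduced $\Gamma$ this description is classical \cite{DO}.

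Fix an abstract labeled scheme $\Gamma$, with a line bundle and such a functional. Let $H$ be the automorphism group of these data. It is an extension of the connected solvable group $\Aut\Gamma$, of dimension $12-r$, by $\{\pm1\}^r$. The stack $\cA'$ of self-associated embeddings of $\Gamma$ in $\proj^5$, modulo $PGL_6$, is open in the quotient of $OG(6,12)$ by $H/\{\pm1\}$. It is smooth of dimension $3+r$. It is irreducible if some $\mu_i$ is odd, since the corresponding sign exchanges the two components of $OG(6,12)$.

\tpoint{Lemma}\label{l:self}{\em The map $\cA\to\cA'$ is an open embedding.}

\bpf Both stacks are smooth of the same dimension, so it suffices to show that the map is a monomorphism. We adapt Mukai's reconstruction of the embedding of $C$ \cite{Mu7}. The quadrics through $X$ form the space $V^\vee$, and their map to the twisted conormal bundle $N_X^\vee(2)$ is the quotient $V^\vee\to\cU^\vee$. Since $X$ is arithmetically Cohen--Macaulay, the embedded scheme $\Gamma\subset\proj^5$ determines $V^\vee$ and its quotient $\cU^\vee|_\Gamma$ in the same way.

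It also determines the quadratic form up to scalar, as the kernel of
$$\Sym^2V^\vee\to H^0(\Gamma,\Sym^2\cU^\vee).$$
To see this we need $H^0(X,I_\Gamma\otimes\Sym^2\cU^\vee)=0$. By the Koszul complex, it suffices that $H^{t-1}(X,\Sym^2\cU^\vee(-t))=0$ for $1\le t\le10$. In Bott's theorem the shifted weight is $(6,3,2,1,0)-\frac t2(1,1,1,1,1)$. For $1\le t\le9$, two entries add up to zero, so there is no cohomology. For $t=10$ there is only $H^{10}$.

A projective isomorphism $\phi:\Gamma_1\to\Gamma_2$ therefore induces a similitude of $V$, up to scalar, carrying $\cU|_{\Gamma_1}$ to $\cU|_{\Gamma_2}$. This is an element $\sigma\in\overline G$ that agrees with $\phi$ on $\Gamma_1$, and no other element can induce $\phi$. On $H^0(\oh_{\Gamma_1}(1))$, the maps $\sigma$ and $\phi$ differ by a unit of $\oh_{\Gamma_1}$ that preserves the linear forms. This unit preserves $\ker\tau$, so it is constant. Hence $\sigma$ and $\phi$ agree on $\proj^5$. All the linear maps used have constant rank, so the argument works over any base.\epf

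\tpoint{Proposition}\label{p:hyper}{\em Every class on $U_{13}$ supported on the locus $p_1+\dots+p_{12}\sim K$ is tautological.}

\bpf Stratify the locus by coincidences among the points. Each stratum is some $\cH(\mu)$, or the complement of $\Gamma$ in its universal curve. In the second case the last point determines $W$ from $W'$, so the stratum is open in an $X$-bundle over $\cA$.

By Lemmas~\ref{l:self} and~\ref{l:fib}, the Chow ring of each component of $\cA$ is generated by the $K_i$ and the Chern classes of the maximal isotropic bundle. (The cotangent lines span the rational characters of the identity component of $H$.) On $\cH(\mu)$, let $\eta\subset\E$ be the line spanned by $\omega$, so that $c_1(\eta)=(\mu_1+1)K_1$. The residue pairing takes values in $\eta$, so the isotropic bundle is $(\E/\eta)\otimes\eta^{-1/2}$. The further generators for the $\proj^9$-bundle or the $X$-bundle come from $U$, $U_1$ and $\eta$. So the Chow ring of each component of each stratum is generated by tautological classes.

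It remains to see that the closure in $U_r$ of each component of $\cH(\mu)$ has tautological class. For $r\le6$, every class on $U_r$ is tautological. For $r\ge7$, some $\mu_i$ is odd, so $\cH(\mu)$ is irreducible. It has the expected codimension $6$ as the degeneracy locus of $\E\to H^0(\omega_C|_\Gamma)$. The part of that degeneracy locus in the diagonals has smaller dimension, so the Porteous formula applies.\epf

Projecting to $U_n$, we find that all classes supported where some $n-1$ of the points lie in a hyperplane are tautological. This proves Theorem~\ref{t:7} for $n=7$. For $n=8,9$, it remains to treat the open substack $U_n'\subset U_n^\circ$ where any $n-1$ of the points span $\proj W$.

\bpoint{Passing to a quintic threefold}
The dual variety $X^\vee\subset\proj\Sigma^\vee$ has dimension $10$, so it meets $\proj W^\perp\cong\proj^8$. Let $\cV\to U$ be the proper surjective family of these intersections. (These are the Fano threefolds of rank two bundles with five sections in \cite{MuBN}. We need only the linear algebra.)

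Fix $y\in X^\vee$, with stabilizer $P\subset G$. Write $\Sigma=\C\oplus\wedge^2N\oplus N^\vee$, with $\dim N=5$, so that $y$ is the first coordinate. With suitable normalizations, $X$ consists of the $(a,x,z)$ with $az=x\wedge x$ and $x(z)=0$; here $x(z)\in N$ is the contraction \cite{Mu7}.

Let $W\subset\{a=0\}$ define a curve $C$ in $U$. Each point $(0,0,z)$ lies on $X$, and the hyperplane $a=0$ is tangent to $X$ there. By transversality $W$ contains no such point. So $W$ is the graph of a linear map $\nu:\overline W\to N^\vee$, where $\overline W\subset\wedge^2N$. Put
$$T=\proj\overline W\cap G(2,N),$$
with universal subbundle $\cS$ and hyperplane class $h$. Then $C\subset T$ is the zero scheme of the section of $\cS^\vee(1)$ given by $\nu$. In particular, $T$ is smooth of dimension $3$ along $C$.

The bundle $\cS^\vee(1)$ is ample, so $C$ meets every surface in $T$ \cite[\S12.1]{Fu}. Hence {\em $T$ is an irreducible threefold, and its singular locus has dimension at most $1$.} It follows that
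\begin{equation}\label{eq:schubert}
\overline W\not\subset N'\wedge N\quad\text{for every plane } N'\subset N,
\end{equation}
since $N'\wedge N$ has dimension $7$ and is the span of a Schubert fourfold.

Let $B\subset[G(7,\wedge^2N)/P]$ be the open substack of the $\overline W$ that occur. Then $\cV$ is open in the affine bundle over $B$ of all $\nu$. Let $T^{\rm sm}\to B$ be the family of smooth loci, and let $\cV_n'$ be the preimage of $U_n'$.

\tpoint{Lemma}\label{l:indep}{\em The stack $\cV_n'$ is open in an affine bundle over an open substack of the $n$-th fiber power of $T^{\rm sm}$.}

\bpf Let $w_i\in\overline W$ represent $p_i$. We must show that the conditions $\nu(w_i)|_{\cS_{p_i}}=0$ are independent. If they are not, then $\sum w_i\otimes u_i=0$ for some $u_i\in\cS_{p_i}$, not all zero. The relations among the $w_i$ form a space of dimension $n-7\le2$, so the span $N'$ of the $u_i$ has dimension at most $2$.

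If $\dim N'=2$, then every relation comes from a functional on $N'$. Each point occurs in some relation, because the others span. So all $u_i$ are nonzero, and all $w_i$ lie in $N'\wedge N$. This contradicts \eqref{eq:schubert}.

If $\dim N'=1$, the points with $u_i\ne0$ are dependent, and they lie in $\proj(N'\wedge N)\cong\proj^3$. Any four points of $C$ are independent, so they span this $\proj^3$. It therefore lies in $T$, and so equals $T$. This is absurd, as $T$ contains $C$.\epf

\tpoint{Lemma}\label{l:T}{\em Let $\overline W^\perp\subset\wedge^2N^\vee$ be the net of linear equations of $T$.
\begin{enumerate}
\item[(a)] If it contains no form of rank $2$, then $T$ is smooth and $A^*(T)$ is generated by $h$.
\item[(b)] A form $\theta\in\overline W^\perp$ of rank $2$ determines a map $T^{\rm sm}\to\proj^2$, which restricts to a $g^2_7$ on $C$. Let $\xi$ be the pullback of the line class. Then $A_*(T^{\rm sm})$ is spanned by monomials in $h$, $\xi$ and at most three divisors $\Pi_j$, each lying in a fiber of this map.
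\end{enumerate}}

\bpf The threefold $T$ is singular at a plane $\cS_p$ exactly when $\cS_p$ lies in the kernel of a nonzero form of the net. So in (a), $T$ is the smooth quintic del Pezzo threefold. Its Chow groups have rank one, because its blow-up along a line is the blow-up of a quadric along a twisted cubic.

For (b), let $N_3=\ker\theta$. Let $\tilde T$ be the variety of pairs $(e,p)$ with $p\in T$ and $e$ a line in $N_3\cap\cS_p$. It maps isomorphically to $T$ over $T^{\rm sm}$, and has fibers of dimension at most $1$ elsewhere. It is also cut out by two equations in the $\proj^3$-bundle $\proj(N/e)$ over $\proj N_3$. So it is an irreducible threefold, and it surjects onto $\proj N_3$.

The fiber over $e$ is a line, unless $e\subset\ker\theta'$ for some $\theta'$ in the pencil $\proj(\overline W^\perp/\theta)$. Such pairs $(\theta',e)$ form a linear section of the Segre cubic $\proj^1\times\proj^2$. If there were infinitely many, $\tilde T$ would have a second component or dimension greater than $3$. So there are at most three, and the corresponding fibers are planes $\Pi_j$. This gives the generators.

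On $C$, the bundles $e^\vee$ and $(\cS/e)^\vee$ define maps to $\proj N_3$ and $\proj(N/N_3)$. The first map is nondegenerate, by \eqref{eq:schubert}. The second is nonconstant, since $\overline W$ does not fit in $\wedge^2\C^4$. As $C$ has no $g^2_6$ and no $g^1_4$, the two degrees are at least $7$ and $5$. They add up to $12$, so $e^\vee$ is a $g^2_7$.\epf

\epoint{End of the proof of Theorem~\ref{t:7}}
Let $B^1\to B$ be the proper stack parametrizing the forms $\theta$ of rank $2$, up to scalar. Put
$$\cV^1=\cV\times_BB^1,\qquad \cV^+=\cV^1\times_{\mathscr{W}^2_7}Y_6 .$$
Consider two kinds of classes on $\cV_n$:
\begin{enumerate}
\item[(i)] monomials in the $K_i$, capped with classes from $\cV$;
\item[(ii)] pushforwards from $(\cV^+)_n$ of natural classes on $Y_{6+n}$, capped with classes from $\cV^+$.
\end{enumerate}
Both kinds push forward to tautological classes on $U_n$. For (i), this holds because $A^*(U)$ is tautological. For (ii), it holds because all classes on $Y_6$ are natural and $[Y]$ is good. Since $\cV_n'\to U_n'$ is proper and surjective, it suffices to show that these classes span $A_*(\cV_n')$.

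A class of either kind defined over a stratum of $B$ extends over its closure, so we may argue one stratum at a time. Over the locus where Lemma~\ref{l:T}(a) applies, Lemmas~\ref{l:indep} and~\ref{l:fib} show that the classes (i) span.

The complement of that locus is the image of $B^1$. Stratify $B^1$ so that, over a finite \'etale cover $B'$ of each stratum, the planes $\Pi_j$ form relative divisors in $T^{\rm sm}$. By the same lemmas, the Chow groups of $\cV_n'\times_BB'$ are spanned by monomials in $h(p_i)$, $\xi(p_i)$ and $\Pi_j(p_i)$, capped with the classes of integral substacks $Z\subset\cV\times_BB'$.

A septic model of $C$ has no triple point, so each $\Pi_j$ meets $C$ in at most two points. We can therefore choose an integral closed $Z^+\subset Z\times_{\mathscr{W}^2_7}Y_6$, generically finite over $Z$, whose six marked points generically include all points of $C\cap\bigcup\Pi_j$. Over $Z^+$, modulo divisor classes from the base, $h$ equals $K$, $\xi$ equals $c_1(L)$, and each $\Pi_j|_C$ is a combination of the six sections. These are natural classes, and the base classes can be absorbed into the cycle on $Z^+$. So our class is a sum of classes of the second kind. This proves Theorem~\ref{t:7}, and with it Theorem~\ref{t:main}.\epf

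\end{document}
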